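\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Diameter Bound for Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiwi and Mitsche~\cite{KM15} proved that for $\frac12<\alpha<1$, a.a.s.,
every component of the random hyperbolic graph $G_{\alpha,C}(n)$ has
polylogarithmic diameter. Friedrich and Krohmer~\cite{FK18} gave a simpler
proof with a smaller exponent, and M\"uller and Staps~\cite{MS19} obtained the
optimal bound $O(\log n)$ by a longer argument. We give a self-contained
two-page proof of the optimal bound. It rests on one deterministic fact: a
shortest path that starts and ends outside the sector spanned by an edge has
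at most four vertices inside that sector. The only probabilistic step is a
union bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many large networks combine a power-law degree sequence with high clustering
and short distances. Krioukov et al.~\cite{KPKVB10} proposed to explain these
features by placing vertices at random in a hyperbolic disc and joining those
that are close. We use the formulation of Gugelmann, Panagiotou and
Peter~\cite{GPP12}. Fix $\alpha>\frac12$ and $C\in\RR$, and let $R=2\log n+C$.
The graph $G_{\alpha,C}(n)$ is generated as follows.
\begin{itemize}
\item Its $n$ vertices are independent random points. A vertex $v$ has polar
coordinates $(r_v,\theta_v)$, where $\theta_v$ is uniform in $[0,2\pi)$ and
$r_v$ is independent of $\theta_v$, with density
\[
f(r)=\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},\qquad 0\le r<R.
\]
\item Distinct vertices $u,v$ are adjacent when their hyperbolic distance
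$d(u,v)$ is at most $R$. If $\Delta(u,v)\in[0,\pi]$ denotes the distance between
$\theta_u$ and $\theta_v$ on the circle, then
\begin{equation}\label{eq:cosh}
\cosh d(u,v)=\cosh r_u\cosh r_v-\sinh r_u\sinh r_v\cos\Delta(u,v).
\end{equation}
\end{itemize}

For $\frac12<\alpha<1$, the main theorem of Kiwi and Mitsche~\cite{KM15} states
that a.a.s.\ any two vertices of the same component are at graph distance
\begin{equation}\label{eq:KM}
O(\log^{C_0+1+o(1)}n),\qquad\text{where }
C_0=\frac{2}{\frac12-\frac34\alpha+\frac{\alpha^2}{4}}
   =\frac{8}{(1-\alpha)(2-\alpha)}.
\end{equation}
Their proof is based on an exploration process. The simplest earlier proof that
we know is due to Friedrich and Krohmer~\cite{FK18}, and gives
$O(\log^{1/(1-\alpha)}n)$. They route every vertex that is far enough from the
boundary, layer by layer, to a central clique, using asymptotic estimates for
angles and measures from~\cite{GPP12}. They then show that such vertices occur
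in every sufficiently wide sector, and bound the population of these sectors by
Chernoff's inequality. M\"uller and Staps~\cite{MS19} reached $O(\log n)$
through a coupling with an idealized Poisson model, a dissection into boxes,
planar duality and a Peierls argument. Benjert, Lakis, Lengler and
Ravi~\cite{BLLR26} extended this to threshold geometric inhomogeneous random
graphs of any dimension, using a boundary connectivity theorem in place of
planar duality. The order $\log n$ cannot be improved~\cite{KM15,FK18}.

\medskip
\textbf{Notation.} Asymptotics refer to $n\to\infty$ with $\alpha$ and $C$
fixed, and $n$ is always assumed large. We abbreviate ``with probability
tending to one'' by a.a.s. Logarithms are natural, and $d_G$ denotes graph
distance. Unless stated otherwise, $\frac12<\alpha<1$.

\subsection{Results}
We prove (see Theorem~\ref{thm:main}) that with probability $1-O(n^{-8})$ every
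component of $G_{\alpha,C}(n)$ has diameter $O(\log n)$. This
implies~\eqref{eq:KM}. The bound is that of~\cite{MS19}; our contribution is the
proof.

The earlier proofs construct short paths. We instead take a shortest path and
ask where its vertices can be. The dyadic sectors containing many of them form a
subtree of a binary tree, and the size of this subtree controls the length of
the path. By the four-vertex bound quoted in the abstract, each such sector is
either next to an end of the path, which happens $O(\log n)$ times, or next to a
box without vertices. A large subtree with so many empty boxes is unlikely to
exist. No route to the center is needed, and the giant component is treated
like any other. We use no Poissonization, concentration inequality or
planar duality, and no result from the literature.

Several ingredients are borrowed. Lemma~\ref{lem:geom}(i) is the geometric lemma
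on which~\cite{FK18} relies; it is deduced there from a monotonicity property
in~\cite{BFM16}. Dyadic boxes, shortcuts along occupied boxes, and a Peierls
count of empty boxes that disregards the lowest levels all appear
in~\cite{MS19,BLLR26}. What we have not found in earlier work is
Lemma~\ref{lem:four} and its use through the tree of Lemma~\ref{lem:tree}.

\subsection{Organization}
Section~\ref{sec:prelim} contains two elementary facts about adjacency and the
definition of the boxes. The diameter bound is proved in
Section~\ref{sec:upper}.

\section{Conventions and geometric preliminaries}\label{sec:prelim}

By a point we mean a point with radial coordinate at most $R$. Angles are taken
modulo $2\pi$. An \emph{arc} is an interval of angles, and its \emph{sector}
$S(A)$ is the set of points whose angle lies in the arc $A$. We write $\mu$ for
the distribution of a single vertex.

\begin{lemma}\label{lem:geom}
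Let $u,v,w$ be points.
\begin{enumerate}[(i)]
\item If $d(u,v)\le R$, $r_w\le r_v$ and $\Delta(u,w)\le\Delta(u,v)$, then
$d(u,w)\le R$.
\item If $r_u,r_v\le r\le R$ and $\Delta(u,v)\le e^{R/2-r}$, then $d(u,v)\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $g(t)=\cosh r_u\cosh t-\sinh r_u\sinh t\cos\Delta(u,w)$
satisfies $g''=g>0$, so it is convex. We have $g(0)=\cosh r_u\le\cosh R$ and,
by~\eqref{eq:cosh}, $g(r_v)\le\cosh d(u,v)\le\cosh R$. Hence
$\cosh d(u,w)=g(r_w)\le\cosh R$.

(ii) By two applications of (i), it suffices to treat $r_u=r_v=r$. In that case
\[
\cosh d(u,v)=1+\sinh^2 r\,\bigl(1-\cos\Delta(u,v)\bigr)
\le 1+\tfrac18e^{2r}\Delta(u,v)^2\le 1+\tfrac18e^{R}\le\cosh R.\qedhere
\]
\end{proof}

Let $N$ be the least integer such that $\phi:=2\pi2^{-N}\le\frac12e^{-R/2}$.
Then $\phi>\frac14e^{-R/2}$ and $2^N=\Theta(n)$. For $0\le i\le N$, the
\emph{dyadic arcs of level $i$} are the arcs $[j\ell,(j+1)\ell)$ with
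$\ell=2^i\phi$ and $0\le j<2^{N-i}$. Under inclusion, the dyadic arcs form a
complete binary tree. Its root is the whole circle, at level $N$.

The two \emph{flanks} of an arc $I=[a,a+\ell)$ of level $i$ are $[a-\ell/2,a)$
and $[a+\ell,a+3\ell/2)$, and $\widehat I$ denotes the union of $I$ and its
flanks. Each flank $F$ gives a \emph{box of $I$}, namely
\[
\{p\in S(F): R-(i+1)\log2<r_p\le R-i\log 2\};
\]
see Figure~\ref{fig:boxes}. A box is \emph{empty} if it contains no vertex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!25] (0,1.1) rectangle (1.5,1.8);
\fill[gray!25] (4.5,1.1) rectangle (6,1.8);
\draw[thick] (-0.7,0)--(6.7,0) node[right]{$r=R$};
\draw[dotted] (-0.7,1.1)--(6.7,1.1) node[right]{$r=R-i\log2$};
\draw[dotted] (-0.7,1.8)--(6.7,1.8) node[right]{$r=R-(i+1)\log2$};
\foreach \x in {0,1.5,4.5,6} \draw[dashed] (\x,0)--(\x,1.8);
\draw[thick] (0.9,1.35)--(5.1,1.5);
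\fill (0.9,1.35) circle (1.5pt) node[left]{$w$};
\fill (5.1,1.5) circle (1.5pt) node[right]{$w'$};
\node[below] at (0.75,0) {flank};
\node[below] at (3,0) {$I$};
\node[below] at (5.25,0) {flank};
\end{tikzpicture}
\caption{The two boxes of an arc $I$ of level $i$, with angles drawn
horizontally.}\label{fig:boxes}
\end{figure}

\begin{lemma}\label{lem:boxes}
Let $c=e^{-C/2}/600$.
\begin{enumerate}[(i)]
\item The boxes are pairwise disjoint, and any given angle lies in $\widehat I$
for at most two arcs $I$ of each level.
\item Each box $B$ of an arc of level $i$ satisfies
$n\mu(B)\ge c\,2^{(1-\alpha)i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The arcs of one level partition the circle, and so do their flanks, which
are just the halves of these arcs. Boxes of different levels have disjoint
ranges of radii.

(ii) Since $N\log2=R/2+O(1)$, all boxes lie in the region $r\ge1$. There
$\sinh(\alpha r)\ge\frac14e^{\alpha r}$, and thus
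$f(r)\ge\frac14e^{\alpha(r-R)}$. Using $n\phi>\frac14e^{-C/2}$, we get
\[
n\mu(B)\ge n\cdot\frac{2^{i-1}\phi}{2\pi}\cdot\log2\cdot\frac{2^{-\alpha(i+1)}}{4}
\ge\frac{\log 2}{128\pi}\,e^{-C/2}\,2^{(1-\alpha)i}\ge c\,2^{(1-\alpha)i}.\qedhere
\]
\end{proof}

\section{The logarithmic upper bound on the diameter}\label{sec:upper}

The two lemmas of this section hold for every placement of the vertices. The
first says that a single edge keeps all passing shortest paths from spending
more than a few steps in the sector it spans.

\begin{lemma}\label{lem:four}
Let $ww'$ be an edge, and let $A$ be a closed arc of width $\Delta(w,w')$ with
endpoints $\theta_w$ and $\theta_{w'}$. A shortest path with both ends outside
$S(A)$ has at most four vertices in $S(A)$.
\end{lemma}
\begin{proof}
Call a vertex \emph{attached} if it is equal or adjacent to $w$ or to $w'$. Any
two attached vertices are at graph distance at most $3$.

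We claim that every edge $xy$ with $x\in S(A)$ and $y\notin S(A)$ has an
attached end. We may assume $r_w\le r_{w'}$. Suppose first that $r_x\le r_{w'}$.
Since $\Delta(w,x)\le\Delta(w,w')$, Lemma~\ref{lem:geom}(i) applied to the edge
$ww'$ gives $d(w,x)\le R$. Suppose now that $r_x>r_{w'}$. A shortest closed arc
from $\theta_y$ to $\theta_x$ contains an endpoint $\theta_z$ of $A$, where
$z\in\{w,w'\}$. Then $\Delta(y,z)\le\Delta(y,x)$ and $r_z<r_x$, so
Lemma~\ref{lem:geom}(i) applied to the edge $yx$ gives $d(y,z)\le R$. This
proves the claim.

Let the path be $x_0,\ldots,x_k$, and let $x_s$ and $x_t$ be its first and last
vertices in $S(A)$, if there are any. Then $0<s\le t<k$. The claim, applied to
$x_sx_{s-1}$ and to $x_tx_{t+1}$, gives attached vertices $x_{s'}$ and $x_{t'}$
with $s'\le s$ and $t'\ge t$. Since the path is shortest,
$t-s\le t'-s'=d_G(x_{s'},x_{t'})\le3$.
\end{proof}

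We now apply this at all dyadic scales at once.

\begin{lemma}\label{lem:tree}
Let $h\ge1$ be an integer and $P$ a shortest path. Let $T(P)$ be the set of
dyadic arcs whose sector contains more than $2^{h+1}$ vertices of $P$.
\begin{enumerate}[(i)]
\item $T(P)$ is empty or a subtree containing the root, and all its arcs have
level greater than $h$.
\item $P$ has at most $2^{h+1}(|T(P)|+1)$ vertices.
\item All but at most $4N$ arcs of $T(P)$ have an empty box.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If an arc is in $T(P)$, then so is its parent. By Lemma~\ref{lem:geom}(ii)
with $r=R$, the vertices in a sector of level $0$ form a clique, so at most two
of them are on $P$. Hence a sector of level $i\le h$ contains at most
$2^{i+1}\le2^{h+1}$ vertices of $P$.

(ii) The maximal dyadic arcs not in $T(P)$ partition the circle. By (i) there are
$|T(P)|+1$ of them, and the sector of each contains at most $2^{h+1}$ vertices
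of $P$.

(iii) By Lemma~\ref{lem:boxes}(i), at most $4N$ arcs $I$ of positive level are
such that $S(\widehat I)$ contains an end of $P$. Let $I$ be any other arc of
$T(P)$, and let $i$ be its level. As $\widehat I$ is not the whole circle, we
have $i\le N-2$, so $\widehat I$ is an arc of width $2^{i+1}\phi\le\pi$. Suppose
that the two boxes of $I$ contain vertices $w$ and $w'$, respectively. Then
$\Delta(w,w')\le2^{i+1}\phi\le2^ie^{-R/2}$, so $ww'$ is an edge by
Lemma~\ref{lem:geom}(ii) with $r=R-i\log2$. The closed arc
$A\subseteq\widehat I$ between $\theta_w$ and $\theta_{w'}$ has width
$\Delta(w,w')$ and contains $I$. By Lemma~\ref{lem:four}, $P$ has at most
$4\le2^{h+1}$ vertices in $S(I)$, which contradicts $I\in T(P)$.
\end{proof}

It remains to rule out large subtrees with many empty boxes.

\begin{theorem}\label{thm:main}
Let $\frac12<\alpha<1$ and $C\in\RR$. With probability $1-O(n^{-8})$, we have
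$d_G(u,v)=O(\log n)$ simultaneously for all pairs $u,v$ of vertices that lie in
a common component of $G_{\alpha,C}(n)$. In particular, \eqref{eq:KM} holds a.a.s.
\end{theorem}
\begin{proof}
Since $\alpha<1$, we can fix an integer $h=h(\alpha,C)\ge1$ with
$c\,2^{(1-\alpha)h}\ge8$. Let $m=8N$. Suppose that $|T(P)|\ge m$ for some
shortest path $P$. Delete leaves from $T(P)$ until $m$ arcs remain. By
Lemma~\ref{lem:tree}(i) and (iii), the following event occurs:
\begin{quote}
$\mathcal E$: there is a subtree that contains the root, consists of $m$ arcs of
level greater than $h$, and has at least $m/2$ empty boxes.
\end{quote}
There are at most $4^m$ such subtrees to consider, since a subtree is determined
by recording, for each of its arcs in breadth-first order, which of the two
children belong to it. For each subtree there are at most $2^{2m}$ ways to choose
$m/2$ of its $2m$ boxes. By Lemma~\ref{lem:boxes}, the union of the chosen boxes
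has measure at least $4m/n$, so it contains none of the $n$ vertices with
probability at most $(1-4m/n)^n\le e^{-4m}$. Therefore
\[
\mathbb P(\mathcal E)\le(16e^{-4})^m\le2^{-m}=O(n^{-8}).
\]
If $\mathcal E$ does not occur, then every shortest path $P$ has $|T(P)|<m$. By
Lemma~\ref{lem:tree}(ii), it has at most $2^{h+1}m=O(\log n)$ vertices.
\end{proof}

\begin{remark}
For the bound~\eqref{eq:KM} alone, even the counting of subtrees can be dropped.
Take the least $h\ge1$ with $c\,2^{(1-\alpha)h}\ge2\log n$. There are $O(n)$
boxes, and each box of level greater than $h$ is empty with probability at most
$n^{-2}$. So a.a.s.\ none of these is empty, and then $|T(P)|\le4N$ for every
shortest path $P$. By Lemma~\ref{lem:tree}(ii), $P$ has
$O(2^hN)=O(\log^{1/(1-\alpha)+1}n)$ vertices, and $1/(1-\alpha)<C_0$.
\end{remark}

\begin{remark}
The strict inequality $\alpha<1$ was used only to choose $h$. If $\alpha=1$ and
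$C$ is so negative that $c\ge8$, the proof of Theorem~\ref{thm:main} works with
$h=1$. This recovers the remaining case of the theorem of M\"uller and
Staps~\cite{MS19}.
\end{remark}

\section{Conclusion}
The logarithmic bound on the diameter of random hyperbolic graphs follows from
a four-vertex bound for shortest paths and one union bound over subtrees of a
binary tree. Lemma~\ref{lem:four} uses the fact that an arc is separated from
the rest of the circle by its two endpoints. It would be interesting to find an
equally simple substitute for the higher-dimensional models of~\cite{BLLR26}.

\end{document}
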